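\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ke}{{\rm Ker}\,}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar \partial}}
\newcommand{\mub}{{\bar \mu}}
\newcommand{\lab}{{\bar \lambda}}
\newcommand{\taub}{{\bar \tau}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hQ}{\widehat{Q}}

\title{Spectral symmetries for almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We average the Hodge Laplacian of a compact almost Hermitian manifold over the compact group generated by the Lefschetz operators and the almost complex structure. Every eigenspace of the averaged operator satisfies conjugation, Hodge, Serre and hard Lefschetz duality, and in the integrable case the kernel is Wilson's space of harmonic forms. The sum of the eigenspaces below one twelfth of the spectral gap still injects into de Rham cohomology. Unlike the kernel, this larger space survives perturbation of the metric. On certain complex manifolds with no K\"ahler metric it gives the entire cohomology while the kernel is zero.
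\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold the Laplacian commutes with the Lefschetz operator and with the bigrading. For other metrics this fails, and one may ask how much of the cohomology keeps the resulting symmetries. Any answer gives lower bounds for the Betti numbers.

Wilson \cite[Theorem 3.1]{Wi} gave an answer for compact Hermitian manifolds. He introduced an elliptic operator $\square$ whose kernel consists of harmonic forms, is bigraded, satisfies conjugation, Hodge and Serre duality, and carries the Lefschetz action of $\mathfrak{sl}(2,\CC)$. This space turns out to be both optimal and fragile. It contains every space of harmonic forms preserved by $\mathfrak{sl}(2,\CC)$ (Proposition \ref{maximal}). But for a generic metric in complex dimension $n\geq 3$ it consists only of the holomorphic $n$-forms and their conjugates, even on a K\"ahler manifold (Theorem \ref{generic}).

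In this note we extend Wilson's theorem from the kernel to the whole spectrum, and remove the assumption of integrability. The operator we use is the average $\hD$ of the Hodge Laplacian over an action of $SU(2)\times U(1)$. Its kernel is $\Ke\square$ in the integrable case, and all of its eigenspaces have Wilson's symmetries. The eigenspaces below one twelfth of the first positive eigenvalue of the Hodge Laplacian span a canonical space $\cV$, which contains the kernel and injects into de Rham cohomology, with no hypothesis on the structure (Theorem \ref{main}). The dimensions of its bigraded pieces cannot drop under small perturbations, and $\cV$ gives all of the cohomology once the torsion is small compared with the spectral gap. The gain is not confined to deformations of K\"ahler metrics: for every $n\geq3$ there is a complex $n$-manifold with no K\"ahler metric, and an open set of Hermitian metrics on it, for which $\Ke\square=0$ and $\cV\cong H^*(M;\CC)$ (Theorem \ref{nodal}). We also obtain a spectral criterion for the $\del\delb$-lemma (Proposition \ref{ddbar}).

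The closest earlier results concern kernels. The almost K\"ahler analogue of Wilson's theorem is due to Cirici and Wilson \cite{CW1}, and Tardini and Tomassini \cite{TT} enlarged their space by giving up the bigrading. Locally conformally K\"ahler and almost K\"ahler metrics are treated in \cite{Hu,Ka}. On any compact almost Hermitian manifold, Hosmer \cite{Ho} corrected $\del$ by a term of order zero and obtained an $\mathfrak{sl}(2)$ action on the kernel of the associated Laplacians. The first-order identities below are Demailly's \cite{De} in the integrable case; for non-integrable versions see \cite{CW2,FH,Ho}. Laplace-type operators commuting with the Lefschetz operator can also be built from Hermitian connections, as in \cite{MS}. What matters here is that $\hD$ has the right kernel and dominates the Hodge Laplacian. The idea of comparing torsion with a spectral gap appears in work of Popovici \cite{Po} on $E_2$-degeneration for pluriclosed metrics, and of Huang and Wang \cite{HW} on almost K\"ahler manifolds; see also \cite{CS} for related questions.

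\section{Almost Hermitian Identities}

Let $(M,J,\omega)$ be a compact connected almost Hermitian manifold of real dimension $2n$, with complex forms $\cA=\bigoplus\cA^{p,q}$. Brackets are graded commutators, $\Delta_\delta=[\delta,\delta^*]$, and norms are $L^2$ norms or the corresponding operator norms. Let $L=\omega\wedge\cdot$ and $\La=L^*$, so that $H=[L,\La]$ equals $k-n$ on $\cA^k$. Let $C$ equal $p-q$ on $\cA^{p,q}$. The skew-adjoint operators $iH$, $L-\La$, $i(L+\La)$ and $iC$ integrate to a fiberwise unitary action of
\[
G=SU(2)\times U(1)
\]
on $\cA$, and $G$ acts on operators by conjugation. We single out the elements
\[
w=\exp\left(\tfrac\pi2(L-\La)\right),\qquad I=\exp\left(\tfrac{\pi i}2C\right).
\]

An irreducible $\mathfrak{sl}(2,\CC)$-module can be modeled on homogeneous polynomials in $x,y$, with $L=x\del_y$ and $\La=y\del_x$. There $w$ acts by $x\mapsto-y$, $y\mapsto x$. Hence $wLw^{-1}=-\La$, and for a primitive $k$-form $\alpha$,
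\[
wL^j\alpha=(-1)^j\tfrac{j!}{(n-k-j)!}L^{n-k-j}\alpha .
\]
Weil's formula \cite[Proposition 1.2.31]{Huy} states that $\star L^j\alpha=(-1)^{k(k+1)/2}\frac{j!}{(n-k-j)!}L^{n-k-j}I\alpha$. Therefore
\begin{equation}\label{eq:weil}
\star=wI\sigma,\qquad\textrm{where }\sigma=(-1)^{k(k+1)/2}\textrm{ on }\cA^k .
\end{equation}

Write $d=\sum_m d_m$ with $[C,d_m]=md_m$, where $m$ runs over $\pm1,\pm3$. Thus $d_1=\del$, $d_{-1}=\delb$, and the operators $d_3=\mu$, $d_{-3}=\mub$ have order zero and vanish exactly when $J$ is integrable. Put
\[
\la_m=[d_m,L]=(d_m\omega)\wedge\cdot\,,\qquad \tau_m=[\La,\la_m],\qquad D_m=d_m+\tfrac13\tau_m .
\]
For integrable $J$ we write $\la,\lab,\tau,\taub$ for $\la_1,\la_{-1},\tau_1,\tau_{-1}$. Wilson's operator is then
\[
\square=\Delta_\del+\Delta_\delb+\Delta_\tau+\Delta_\taub+\Delta_\la+\Delta_\lab .
\]
We derive the identities we need in a form that displays the $G$-module generated by $d$.

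\begin{prop}\label{ident}
Unless they vanish, $D_m$ and $\la_m$ generate irreducible $G$-modules of dimensions two and four, on which $C$ has weight $m$. For $\delta=d,D,\tau,\la$ we have
\begin{equation}\label{eq:w}
w\,\delta_m\,w^{-1}=i^{-m}\delta_{-m}^* .
\end{equation}
Moreover,
\begin{equation}\label{eq:dem}
[L,D_m]=0,\qquad[\La,D_m]=i^mD_{-m}^*,\qquad[\La,d_m]=i^m(d_{-m}^*+\tau_{-m}^*).
\end{equation}
\end{prop}

\begin{proof}
The operator $\la_m$ has degree three and commutes with $L$. So it is a highest weight vector of weight three, and $[L,\tau_m]=[H,\la_m]=3\la_m$. Then $[L,D_m]=-\la_m+\la_m=0$, so $D_m$ is a highest weight vector of weight one. Since $[\La,\cdot\,]$ is nilpotent and $C$ commutes with $L$ and $\La$, the first claim follows.

On $\cA^k$ we have $\sigma d_m\sigma=(-1)^{k+1}d_m$ and $\star^{-1}=(-1)^k\star$. Also $I^{-1}d_mI=i^{-m}d_m$ and $d_{-m}^*=-\star d_m\star$. So \eqref{eq:weil} gives
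\[
wd_mw^{-1}=\star\,\sigma I^{-1}d_mI\sigma\,\star^{-1}=i^{-m}d_{-m}^* .
\]
Taking adjoints commutes with conjugation by unitary operators, so it preserves the dimensions of irreducible modules. Substituting $d_m=D_m-\frac13\tau_m$ and separating the isotypic components gives \eqref{eq:w} for $D$ and $\tau$. Finally, $w\la_mw^{-1}=[i^{-m}d_{-m}^*,-\La]=i^{-m}\la_{-m}^*$.

In the polynomial model $D_m=x$, $\la_m=x^3$ and $\tau_m=3x^2y$. Hence $[\La,D_m]=-wD_mw^{-1}$ and $[\La,\tau_m]=2w\tau_mw^{-1}$. As $i^{-m}=-i^m$, this gives \eqref{eq:dem}.
\end{proof}

Using the Haar probability measure on $G$, define
\[
\hD=\int_G g^{-1}\Delta_d\,g\;dg .
\]
This is a non-negative self-adjoint operator commuting with $G$. It is elliptic, since it has the same scalar principal symbol as $\Delta_d$. The quadratic forms of $\Delta_d$ and $\hD$ are
\[
Q(\alpha)=\|d\alpha\|^2+\|d^*\alpha\|^2,\qquad \hQ(\alpha)=\int_GQ(g\alpha)\,dg .
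\]

\begin{prop}\label{formula}
On any almost Hermitian manifold,
\begin{equation}\label{eq:formula}
\hD=\sum_m\left(\Delta_{D_m}+\tfrac1{18}\Delta_{\tau_m}+\tfrac16\Delta_{\la_m}\right).
\end{equation}
In particular $\hD$ is a real operator, and $\Ke\hD=\Ke\square$ when $J$ is integrable.
\end{prop}

\begin{proof}
By \eqref{eq:w}, $d^*=(wI)d(wI)^{-1}$ lies in the orbit of $d$. So $\hQ(\alpha)=2\int_G\|gdg^{-1}\alpha\|^2dg$. For fixed $\alpha$, consider the Hermitian form $h(X,Y)=\langle X\alpha,Y\alpha\rangle$ on operators. The modules of Proposition \ref{ident} are pairwise non-isomorphic, so by Schur's lemma they are orthogonal for the average of $h$. On any one of them, say $U$, this average is ${\rm tr}(h|_U)/\dim U$ times an invariant inner product, with respect to which the trace is taken.

Normalize the inner products so that $|D_m|=|\la_m|=1$. Then $|\tau_m|^2=\langle[L,\tau_m],\la_m\rangle=3$. By \eqref{eq:w}, orthonormal bases of the two modules are
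\[
\{D_m,\;D_{-m}^*\}\qquad\textrm{and}\qquad\{\la_m,\;\tau_m/\sqrt3,\;\tau_{-m}^*/\sqrt3,\;\la_{-m}^*\}.
\]
The components $D_m$ and $-\frac13\tau_m$ of $d$ have squared norms $1$ and $\frac13$. Their contributions to $\hQ(\alpha)$ are therefore $\|D_m\alpha\|^2+\|D_{-m}^*\alpha\|^2$ and
\[
\tfrac16\left(\|\la_m\alpha\|^2+\|\la_{-m}^*\alpha\|^2\right)+\tfrac1{18}\left(\|\tau_m\alpha\|^2+\|\tau_{-m}^*\alpha\|^2\right).
\]
Summing over $m$ gives \eqref{eq:formula}. Conjugation exchanges $m$ and $-m$, so $\hD$ is real. Its kernel is the common kernel of all the $d_m,\tau_m,\la_m$ and their adjoints, which is $\Ke\square$ in the integrable case.
\end{proof}

For integrable $J$, the invariance of the zero-order part of \eqref{eq:formula} was noticed in \cite{Wi2}. For K\"ahler metrics, $\hD=\Delta_d$.

To measure the distance from the K\"ahler case, let $\kappa=[d,L]=d\omega\wedge\cdot$ and $Z=[d^*,L]-i[C,d]$. Taking adjoints in the last identity of \eqref{eq:dem} and summing over $m$ gives
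\[
Z=4i(\mub-\mu)+\sum_mi^m\tau_m ,
\]
so $Z$ has order zero. Define
\[
\eps=\max\left(\|\kappa\|,\|Z\|\right).
\]
This number vanishes exactly for K\"ahler structures. It is at most $c_n(\sup|d\omega|+\sup|N_J|)$, where $N_J$ is the Nijenhuis tensor and $c_n$ depends only on $n$.

\begin{prop}\label{compare}
For every $\alpha\in\cA$,
\begin{equation}\label{eq:compare}
Q(\alpha)\leq12\,\hQ(\alpha)\qquad\textrm{and}\qquad\left|\hQ(\alpha)^{1/2}-Q(\alpha)^{1/2}\right|\leq7\eps\|\alpha\| .
\end{equation}
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\|d\alpha\|^2\leq\Big(\sum_m\big(\|D_m\alpha\|+\tfrac13\|\tau_m\alpha\|\big)\Big)^2\leq12\sum_m\left(\|D_m\alpha\|^2+\tfrac1{18}\|\tau_m\alpha\|^2\right).
\]
The same holds for the adjoints, and \eqref{eq:formula} gives the first inequality.

For the second, $d^2=0$ implies $[d,[C,d]]=0$ and $[[d^*,L],d^*]=0$. Hence
\begin{align*}
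[\Delta_d,L]&=[d,[d^*,L]]+[\kappa,d^*]=[d,Z]+[\kappa,d^*],\\
[\Delta_d,iC]&=[[d,iC],d^*]+[[d,iC],d^*]^*=[Z,d^*]+[d,Z^*].
\end{align*}
Also $[\Delta_d,L-\La]=[\Delta_d,L]+[\Delta_d,L]^*$. Each of the four brackets $B$ at the right ends of the display satisfies
\[
|\langle B\beta,\beta\rangle|\leq\eps\|\beta\|\left(\|d\beta\|+\|d^*\beta\|\right)\leq\sqrt2\,\eps\|\beta\|Q(\beta)^{1/2}.
\]
For $\xi$ in the Lie algebra of $G$, the function $f(t)=Q(e^{t\xi}\alpha)$ has derivative $\langle[\Delta_d,\xi]\beta,\beta\rangle$, where $\beta=e^{t\xi}\alpha$. So $\sqrt f$ is Lipschitz, with constant $2\sqrt2\,\eps\|\alpha\|$ for $\xi=L-\La$ and $\sqrt2\,\eps\|\alpha\|$ for $\xi=iC$.

Every $g\in G$ can be written as $e^{iaH}e^{\theta(L-\La)}e^{ibH}e^{icC}$, up to the factor $e^{i\pi C}$, with $|\theta|,|c|\leq\pi/2$. The operators $e^{iaH}$ and $e^{i\pi C}$ are scalars in each degree, so they preserve $Q$. Thus
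\[
\left|Q(g\alpha)^{1/2}-Q(\alpha)^{1/2}\right|\leq\tfrac\pi2\cdot3\sqrt2\,\eps\|\alpha\|\leq7\eps\|\alpha\|
\]
for all $g$. Taking the quadratic mean over $G$ completes the proof.
\end{proof}

\section{Spectral Symmetries}

Let $\rho$ be the least positive eigenvalue of $\Delta_d$ on $\cA$, and let $\Pi$ be the orthogonal projection onto $\Ke\Delta_d\cong H^*(M;\CC)$. Define
\[
\cV=\bigoplus_{t<\rho/12}\Ke(\hD-t),\qquad v^{p,q}=\dim\left(\cV\cap\cA^{p,q}\right).
\]

\begin{thm}\label{main}
Let $(M,J,\omega)$ be a compact almost Hermitian manifold of dimension $2n$, and let $E$ be any finite sum of eigenspaces of $\hD$. Then $E$ is the orthogonal direct sum of the spaces $E^{p,q}=E\cap\cA^{p,q}$, and has the following symmetries.
\begin{enumerate}
\item \emph{(Conjugation)}. $\overline{E^{p,q}}=E^{q,p}$.
\item \emph{(Hodge duality)}. $\star:E^{p,q}\to E^{n-q,n-p}$ is an isomorphism.
\item \emph{(Serre duality)}. $E^{p,q}\cong E^{n-p,n-q}$.
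\item \emph{(Hard Lefschetz)}. $E$ is a finite dimensional $\mathfrak{sl}(2,\CC)$-module under $L,\La,H$, and $L^{n-p-q}:E^{p,q}\to E^{n-q,n-p}$ is an isomorphism for $p+q\leq n$.
\end{enumerate}
The space $E=\cV$ contains $\Ke\hD$ and has three further properties.
\begin{enumerate}
\setcounter{enumi}{4}
\item \emph{(Injectivity)}. The map $\Pi:\cV\to H^*(M;\CC)$ is injective. It preserves degrees, commutes with conjugation and $\star$, and is the identity on $\Ke\hD$.
\item \emph{(Stability)}. Each $v^{p,q}$ is a lower semicontinuous function of $(J,\omega)$ in the $C^1$ topology.
\item \emph{(Surjectivity)}. If $\rho>588\,\eps^2$, then $\Pi:\cV\to H^*(M;\CC)$ is an isomorphism.
\end{enumerate}
\end{thm}

By Proposition \ref{formula}, Wilson's theorem is the case in which $J$ is integrable and $E=\Ke\hD$. When $d\omega=0$, the same choice of $E$ gives the space of \cite{CW1}.

\begin{proof}
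The operator $\hD$ is elliptic and real, and commutes with $L,\La,H$ and $C$. So it preserves bidegrees, and commutes with $\star$ by \eqref{eq:weil}. This gives the decomposition, (1) and (2), and then (3) follows. The bundle isomorphism $L^{n-p-q}:\cA^{p,q}\to\cA^{n-q,n-p}$ commutes with $\hD$, which gives (4).

If $\alpha\in\cV$ is non-zero, then by \eqref{eq:compare}
\[
\rho\,\|\alpha-\Pi\alpha\|^2\leq Q(\alpha)\leq12\,\hQ(\alpha)<\rho\,\|\alpha\|^2 .
\]
So $\Pi\alpha\neq0$. The first inequality in \eqref{eq:compare} also shows $\Ke\hD\subseteq\Ke\Delta_d$, and the rest of (5) is standard.

For (6), note that $\rho$ is the largest constant such that every exact form $\beta$ has a primitive $\gamma$ with $\rho\|\gamma\|^2\leq\|\beta\|^2$. This description involves the metric only through $L^2$ norms, so $\rho$ is continuous in the $C^0$ topology. Now project the finite dimensional space $\cV\cap\cA^{p,q}$ to the $(p,q)$-forms of a nearby structure. The coefficients of $\hQ$ depend continuously on the $1$-jet of $(J,\omega)$. So for structures that are close enough in $C^1$, the projection is injective, and on its image the new Rayleigh quotient stays below the new value of $\rho/12$. The min-max principle gives (6).

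Finally, a harmonic form satisfies $\hQ(\alpha)\leq49\eps^2\|\alpha\|^2$ by \eqref{eq:compare}. If $49\eps^2<\rho/12$, min-max gives $\dim\cV\geq\dim\Ke\Delta_d$, and (7) follows from (5).
\end{proof}

Thus $\Pi(\cV)$ is a space of harmonic forms, containing Wilson's, that inherits a bigrading, the dualities, and an action of $\mathfrak{sl}(2,\CC)$. This action is transported from $\cV$. We do not claim that it is a cup product, since $\omega$ need not be closed. The next statement is immediate from the theorem.

\begin{cor}\label{betti}
On any compact almost Hermitian manifold,
\[
\dim\left(\Ke\hD\cap\cA^{p,q}\right)\leq v^{p,q}=v^{q,p}=v^{n-p,n-q},\qquad\sum_{p+q=k}v^{p,q}\leq b^k ,
\]
and $v^{p,q}\leq v^{p+1,q+1}$ for $p+q<n$.
\end{cor}

The theorem also constrains the spectrum of the ordinary Laplacian. Let $\nu^k(t)$ be the number of eigenvalues of $\Delta_d$ on $\cA^k$ that are at most $t$, counted with multiplicity.

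\begin{cor}\label{spectrum}
For $k<n$ and $s\geq0$ we have $\nu^k(s^2)\leq\nu^{k+2}\left((s+14\eps)^2\right)$. If $b^k>b^{k+2}$ for some $k<n$, or if $b^k$ is odd for some odd $k$, then every almost Hermitian structure on $M$ satisfies $\rho\leq196\,\eps^2$.
\end{cor}

\begin{proof}
Let $\hat\nu^k$ be the counting function of $\hD$. By \eqref{eq:compare} and min-max,
\[
\nu^k(s^2)\leq\hat\nu^k\left((s+7\eps)^2\right)\leq\nu^k\left((s+14\eps)^2\right).
\]
By Theorem \ref{main}, $\hat\nu^k\leq\hat\nu^{k+2}$ for $k<n$, and $\hat\nu^k$ is even for odd $k$. This proves the first claim. Taking $s=0$, either hypothesis on the Betti numbers gives $\nu^l(196\eps^2)>b^l$ for some $l$.
\end{proof}

If the bigrading is not required, one can average over $SU(2)$ alone. The resulting operator commutes with $L$ and $\La$, and its kernel contains every $\mathfrak{sl}(2,\CC)$-module of harmonic forms, including that of \cite{TT}. With $D=\sum D_m$ and $T=\sum\tau_m$, Schur's lemma gives
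\[
\int_{SU(2)}\|gdg^{-1}\alpha\|^2dg\geq\tfrac12\|D\alpha\|^2+\tfrac14\|\tfrac13T\alpha\|^2\geq\tfrac16\|d\alpha\|^2 ,
\]
and likewise for $d^*$. So the sum of its eigenspaces below $\rho/6$ is an $\mathfrak{sl}(2,\CC)$-module that injects into cohomology, by the proof of (5).

From now on $J$ is integrable. We first relate the numbers $v^{p,q}$ to the Hodge numbers $h^{p,q}$. The $\del\delb$-lemma is the statement that every $d$-exact form killed by $\del$ and $\delb$ is $\del\delb$-exact.

\begin{prop}\label{ddbar}
If a compact Hermitian manifold has $\rho>4\|\tau\|^2$, then it satisfies the $\del\delb$-lemma. If $\rho>1000\,\eps^2$, then in addition $v^{p,q}=h^{p,q}$ for all $p,q$.
\end{prop}

\begin{proof}
Every Bott--Chern class has a unique representative $\alpha$ killed by $\del$, $\delb$ and $(\del\delb)^*$, see \cite{Sc}. For such a form, \eqref{eq:dem} gives $\delb\La\alpha=i(\del^*\alpha+\tau^*\alpha)$. The left side is orthogonal to $\del^*\alpha$, since $\langle\del\delb\La\alpha,\alpha\rangle=0$. Hence $\|\del^*\alpha\|\leq\|\tau\|\|\alpha\|$. The same bound holds for $\delb^*\alpha$, so
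\begin{equation}\label{eq:bc}
Q(\alpha)\leq4\|\tau\|^2\|\alpha\|^2 .
\end{equation}
If $\alpha$ is $d$-exact then $Q(\alpha)\geq\rho\|\alpha\|^2$, which forces $\alpha=0$. This proves the first claim.

The operator $i\tau$ is the average of $e^{-ic}e^{icC}Ze^{-icC}$ over $c\in[0,2\pi]$, so $\|\tau\|\leq\eps$. If $\rho>1000\eps^2$, the $\del\delb$-lemma therefore holds. Then the Bott--Chern numbers equal the $h^{p,q}$, and $\sum_{p+q=k}h^{p,q}=b^k$ \cite{DGMS}. By \eqref{eq:bc} and \eqref{eq:compare}, the representatives above satisfy $\hQ(\alpha)\leq81\eps^2\|\alpha\|^2$, and $81\eps^2<\rho/12$. So $v^{p,q}\geq h^{p,q}$ by min-max, and Corollary \ref{betti} forces equality.
\end{proof}

The next two results explain why one has to leave the kernel. The first shows that $\Ke\square$ cannot be enlarged within the harmonic forms while keeping the pointwise action of $L$ and $\La$.

\begin{prop}\label{maximal}
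On a compact Hermitian manifold, any subspace $W$ of $\Ke\Delta_d$ or of $\Ke\Delta_\delb$ that is preserved by $L$ and $\La$ lies in $\Ke\square$.
\end{prop}

\begin{proof}
The space of operators that kill $W$ is closed under brackets with $L$ and $\La$, and under conjugation by $w^{\pm1}$. By \eqref{eq:w}, it contains either $d$ and $w^{-1}d^*w=i(\del-\delb)$, or $\delb$ and $w^{-1}\delb^*w=i\del$. So it contains $\del$ and $\delb$, hence $\la,\lab,\tau,\taub$, and by \eqref{eq:w} all their adjoints.
\end{proof}

Wilson asked which dimensions of the spaces $\Ke\square^{p,q}=\Ke\square\cap\cA^{p,q}$ can occur for a given complex structure. We determine their generic values, which are also their minimal values.

\begin{thm}\label{generic}
Let $M$ be a compact complex manifold of dimension $n\geq2$. For an open dense set of Hermitian metrics in the $C^\infty$ topology, $\Ke\square^{p,q}=0$ unless $(p,q)$ is $(n,0)$ or $(0,n)$, or $n=2$ and $(p,q)=(1,1)$.
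\end{thm}

The exceptions are unavoidable. On $(n,0)$-forms, and on primitive $(1,1)$-forms when $n=2$, the group $G$ acts by scalars, so $\hQ=Q$. Hence $\Ke\square^{n,0}$ is always the space of holomorphic $n$-forms, as noted in \cite{Hu}. On a surface with a non-K\"ahler metric $\Ke\square^{0,0}=0$, so $\Ke\square^{1,1}$ is the space of anti-self-dual harmonic forms.

\begin{proof}
By Hodge duality we may assume $p+q\leq n$. By G\aa rding's inequality and min-max, $\dim\Ke\square^{p,q}$ is upper semicontinuous in $\omega$. So it is locally constant on an open dense set. Let $\omega$ lie in this set, and let $\alpha\in\Ke\square^{p,q}$ be non-zero. It suffices to show that $(p,q)$ is one of the exceptions.

Let $\eta$ be a real $(1,1)$-form and $\omega_t=\omega+t\eta$. For a smooth family of self-adjoint elliptic operators whose kernels have constant dimension, the projections onto the kernels are smooth in the parameter \cite{KS}. So $\alpha$ extends to a smooth family $\alpha_t\in\Ke\square_t^{p,q}$. Differentiating $\square_t\alpha_t=0$ and $d\omega_t\wedge\alpha_t=0$ at $t=0$ gives
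\[
\square\dot\alpha=-P\eta,\qquad d\eta\wedge\alpha=-d\omega\wedge\dot\alpha ,
\]
where $P\eta=\frac d{dt}\big|_{t=0}\square_t\alpha$ is a linear differential operator of order at most two in $\eta$. Let $\Gamma$ be the Green operator of $\square$. Then $\dot\alpha+\Gamma P\eta$ lies in $\Ke\square$, and so is killed by $d\omega\wedge\cdot$. Therefore
\[
d\eta\wedge\alpha=d\omega\wedge\Gamma P\eta .
\]
This identity extends linearly to complex $\eta$. Since $\Gamma$ gains two derivatives, it gives the Sobolev estimate $\|d\eta\wedge\alpha\|_{W^{2,2}}\leq c\|\eta\|_{W^{2,2}}$.

Take $\eta=e^{is\phi}\eta_0$, with $\phi$ a real function, and let $s\to\infty$. The right side is $O(s^2)$, while the left side grows like $s^3$ unless $d\phi\wedge\eta_0\wedge\alpha=0$. As $\phi$ and $\eta_0$ are arbitrary, the product of $\alpha$ with any form of type $(2,1)$ or $(1,2)$ vanishes.

At a point where $\alpha\neq0$, there is a monomial of type $(n-p,n-q)$ whose product with $\alpha$ is non-zero. It can have no factor of type $(2,1)$ or $(1,2)$. So $p=n$, or $q=n$, or $p,q\geq n-1$. Since $p+q\leq n$, these are the stated exceptions.
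\end{proof}

For example, a generic Hermitian metric on $\PP^n$, $n\geq3$, that is close to the Fubini--Study metric has $\Ke\square=0$ and $\cV\cong H^*(\PP^n;\CC)$. We finish by showing that the same can happen on manifolds with no K\"ahler metric. The metrics used are of a kind familiar from conifold transitions, see for instance \cite{GS}. The point is the uniform bound on $\rho$.

\begin{thm}\label{nodal}
Let $X$ be any small resolution of a projective threefold $Y$ whose singularities are ordinary double points. Then $X$ has Hermitian metrics $\omega_a$, $0<a\leq1$, with
\[
\eps(\omega_a)=O(a^2)\qquad\textrm{and}\qquad\inf_a\rho(\omega_a)>0 .
\]
Consequently, for every $n\geq3$ there is a compact complex $n$-manifold $M$ with no K\"ahler metric, and a non-empty open set of Hermitian metrics on $M$, for which
\[
\Ke\square=0,\qquad\cV\cong H^*(M;\CC),\qquad v^{p,q}=h^{p,q}\ \textrm{ for all }p,q .
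\]
\end{thm}

\begin{proof}
We treat one node; several nodes are handled simultaneously in the same way. Near the node, $Y$ is the cone $\{z_1z_4=z_2z_3\}\subset\CC^4$, and $X$ is a neighborhood of the zero section of $\pi:\mathcal O(-1)^{\oplus2}\to\PP^1$. Let $r=|z|$, which is the fiber norm, and scale $z$ so that the chart contains $\{r\leq2\}$. Let $\omega_0$ be the pullback to $X$ of the Fubini--Study form of the projective space containing $Y$. Choose a cutoff $\chi\geq0$ that equals $1$ on $U=\{r\leq1\}$ and is supported in $\{r<2\}$. Then
\[
\omega_a=\omega_0+a^2\chi\,\pi^*\omega_{\PP^1}
\]
is a Hermitian metric. On $X\setminus\{r<1/4\}$ these metrics are uniformly equivalent to $\omega_1$. The form $d\omega_a=a^2d\chi\wedge\pi^*\omega_{\PP^1}$ is supported there, so $\eps(\omega_a)=O(a^2)$.

Below, $c$ denotes constants independent of $a$, and $\|\cdot\|_a$ is the $L^2$ norm of $\omega_a$. We claim that every exact $k$-form $\beta$ on $X$ with $k\geq4$ has a primitive of norm at most $c\|\beta\|_a$. This bounds from below the eigenvalues of $\Delta_d$ on exact $k$-forms for $k=4,5,6$. The operator $d\star$ identifies these with the eigenvalues on exact $(7-k)$-forms, so the claim gives $\inf\rho(\omega_a)>0$. We will use that on a fixed compact Riemannian manifold, with or without boundary, exact forms have primitives with an $L^2$ bound.

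We first find a bounded primitive on $U$. There $\omega_0$ is uniformly equivalent to the pullback of the Euclidean form of $\CC^4$. So in estimating norms on $U$ we may replace $\omega_a$ by the metric
\[
h_a=h_{\rm vert}+(r^2+a^2)\,\pi^*h_{\PP^1},
\]
where the vertical and horizontal spaces are those of the Chern connection. Let $\varphi_t$ be fiberwise multiplication by $t\in(0,1]$. It scales the four vertical directions by $t$, and the two horizontal directions by
\[
s=\left(\frac{t^2r^2+a^2}{r^2+a^2}\right)^{1/2},\qquad\textrm{where}\quad t\leq s\leq1,\quad rs\leq t+a .
\]
Its Jacobian is $t^4s^2$. So on forms with $i$ vertical and $j$ horizontal factors, $\varphi_t^*$ changes the $L^2$ density by the square of $t^{i-2}s^{j-1}$. Checking $j=0,1,2$, this factor is at most $s$ when $i+j\geq4$, and at most $1/t$ when $i+j\geq3$.

The Euler vector field $e$ has length $r$. Since $\beta$ is closed, on $U$ we have
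\[
\beta-\varphi_a^*\beta=d\int_a^1\iota_e\varphi_t^*\beta\;\frac{dt}t ,
\]
and the integral has norm at most $\|\beta\|_a\int_a^1(t+a)\frac{dt}t\leq2\|\beta\|_a$. Next, $\varphi_a$ is an isometry from $(U,a^2h_1)$ to $(\{r\leq a\},h_a)$, and $H^k(U)=0$. By scaling, $\beta=d\gamma_0$ on $\{r\leq a\}$ with $\|\gamma_0\|_a\leq ca\|\beta\|_a$. As $\gamma_0$ has degree at least three, $\|\varphi_a^*\gamma_0\|_a\leq a^{-1}\|\gamma_0\|_a\leq c\|\beta\|_a$. Adding the two primitives, we get $\beta=d\gamma_1$ on $U$ with $\|\gamma_1\|_a\leq c\|\beta\|_a$.

Now let $\psi$ be a cutoff that equals $1$ on $U'=\{r\leq1/2\}$ and is supported in $\{r<1\}$. The exact form $\beta-d(\psi\gamma_1)=(1-\psi)\beta-d\psi\wedge\gamma_1$ vanishes on $U'$, so its $\omega_1$-norm is at most $c\|\beta\|_a$. It thus has a primitive $\gamma_2$ on $X$ with $\|\gamma_2\|_1\leq c\|\beta\|_a$. On $U'$ the form $\gamma_2$ is closed, and $H^{k-1}(U')=0$. So $\gamma_2=d\zeta$ on $U'$ with $\|\zeta\|_1\leq c\|\beta\|_a$. Let $\psi'$ be a cutoff that equals $1$ on $\{r\leq1/4\}$ and is supported in $\{r<1/2\}$. Then
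\[
\gamma_3=\gamma_2-d(\psi'\zeta)=(1-\psi')\gamma_2-d\psi'\wedge\zeta
\]
vanishes on $\{r\leq1/4\}$, so $\|\gamma_3\|_a\leq c\|\beta\|_a$. Since $\beta=d(\psi\gamma_1+\gamma_3)$, the claim is proved.

For the last statement, let $Y\subset\PP^4$ be a cubic with exactly one node. A nodal hypersurface of degree $l$ in $\PP^4$ with fewer than $(l-1)^2$ nodes is factorial \cite{Ch}. So every divisor on $X$ is the pullback of a Cartier divisor on $Y$, and has degree zero on the exceptional curve. Hence $X$ is not projective. A K\"ahler Moishezon manifold is projective \cite{Mo}, so $X$ is not K\"ahler. Also $h^{3,0}(X)=0$, since $K_X$ is the pullback of $\mathcal O_Y(-2)$.

Then $M=X\times\PP^{n-3}$ is not K\"ahler, and $h^{n,0}(M)=0$. The eigenvalues of a product metric are sums of eigenvalues of the factors. So the product of $\omega_a$ with the Fubini--Study metric satisfies $\rho>1000\eps^2$ for small $a$. This is an open condition, and we intersect it with the open dense set of Theorem \ref{generic}. Theorem \ref{main} and Proposition \ref{ddbar} give the conclusion.
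\end{proof}

We have not tried to optimize the constants. The infimum of the scale invariant ratio $\eps^2/\rho$ over all Hermitian metrics is an invariant of the complex structure. It vanishes for K\"ahler manifolds and for the small resolutions above, and it is at least $1/4$ whenever the $\del\delb$-lemma fails. We do not know which $\del\delb$-manifolds have infimum zero.

\end{document}
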